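\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\begin{document}

\title{The critical coupling for solitary waves\\ in Abelian gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Klein--Gordon--Maxwell equations with a nonnegative potential $W$ are known
to have electrostatic solitary waves when the coupling $q$ is small. We identify
the critical coupling $q_*\in[0,\infty]$. Minimizers of the energy at fixed
charge exist for every $q<q_*$ and for no $q>q_*$, and there is no electrostatic
solitary wave at all for $q\ge 3q_*/\sqrt5$. For the potentials considered by
Benci and Fortunato we compute $q_*$ up to a factor of six, and we show that
solitary waves exist for every $q$ if and only if $(\frac12m^2s^2-W(s))/s^3$ is
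unbounded as $s\to0^+$. Under a differential inequality on $W$ we find the exact
set of couplings for which solitary waves exist.
\end{abstract}
\tableofcontents

\section{Introduction}

A solitary wave is a lump of energy that a field carries along without
dispersing it. If the field is charged, the lump is held together by the
self-interaction of matter and pushed apart by its own electric field. This
paper asks how strong the electric coupling can be before such lumps cease to
exist.

We consider self-interactions $W\ge0$, for which the energy density is
nonnegative. Benci and Fortunato \cite{BF08} proved that in this case solitary
waves exist when the coupling lies below an unspecified small constant. We
replace that constant by a critical value, estimate this value in terms of $W$,
and prove nonexistence theorems on the other side of it.

\subsection{The field equations}

A matter field $\psi:\R\times\R^3\to\mathbb{C}$ and gauge potentials
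$(\varphi,\mathbf A)$ interact through the Lagrangian density
\[
\mathcal L=\tfrac12|D_t\psi|^2-\tfrac12|\mathbf D_x\psi|^2
+\tfrac12|\mathbf E|^2-\tfrac12|\mathbf H|^2-W(|\psi|).
\]
Here $D_t=\partial_t+iq\varphi$, $\mathbf D_x=\nabla-iq\mathbf A$,
$\mathbf E=-\partial_t\mathbf A-\nabla\varphi$ and
$\mathbf H=\nabla\times\mathbf A$. The coupling constant $q$ is always positive.
For electrostatic fields
\[
\psi=u(x)e^{-i\omega t},\qquad \mathbf A=0,\qquad \varphi=\omega\Phi(x),
\]
the Euler--Lagrange equations reduce to
\begin{align}
-\Delta u+W'(u)&=\omega^2(1-q\Phi)^2u,\label{eq1}\\
-\Delta\Phi+q^2u^2\Phi&=qu^2.\label{eq2}
\end{align}
Let $H^1=H^1(\R^3)$ and let $D$ be the completion of $C_0^\infty(\R^3)$ in the
norm $\|\nabla\Phi\|_2$. As in \cite{BF08}, a \emph{solitary wave} means a weak
solution $(u,\Phi)\in H^1\times D$ with $u\ge0$ and $u\not\equiv0$, for some
$\omega\in\R$. No symmetry is assumed. Lorentz transformations turn these
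solutions into travelling waves.

Throughout, $W$ is an even $C^1$ function such that
\begin{itemize}
\item[$(H_1)$] $W\ge0$ and $W(0)=0$;
\item[$(H_2)$] $W'(s)=m^2s+o(s)$ as $s\to0$, where $m>0$;
\item[$(H_3)$] $|W'(s)|\le C(|s|+|s|^5)$.
\end{itemize}

\subsection{Energy and charge}

Integrals are over $\R^3$ unless otherwise indicated. The conserved energy is
\begin{equation}\label{energy}
\mathcal E=\int\Big(\tfrac12|D_t\psi|^2+\tfrac12|\mathbf D_x\psi|^2+W(|\psi|)
+\tfrac12|\mathbf E|^2+\tfrac12|\mathbf H|^2\Big).
\end{equation}
The Gauss law reads $\nabla\cdot\mathbf E=q\rho$, with
$\rho=-\operatorname{Im}(\bar\psi D_t\psi)$. We call $\sigma=\int\rho$ the
\emph{charge}; the electric charge is $q\sigma$. A \emph{ground state} minimizes
the energy at a given charge $\sigma>0$.

A thinly spread field can carry the charge $\sigma$ with energy close to
$m\sigma$. Ground states are therefore sought among fields with
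$\mathcal E/\sigma<m$. This principle goes back to Coleman \cite{Co}, and it
underlies the theory of hylomorphic solitons \cite{BF09,BF14}.

\subsection{Earlier results for positive potentials}

In \cite{BF08}, $W$ is of class $C^2$, satisfies $(H_1)$ and $(H_2)$, and has a
second derivative of subcritical growth. It is also assumed that
$W(s)\le\frac12m_1^2s^2+c$ for some $0<m_1<m$, and that
\begin{equation}\label{mono}
0\le sW'(s)\le2W(s).
\end{equation}
These conditions were relaxed in \cite{Mu,BF09,BF10}, and stable waves were
obtained in \cite{BF14}. Waves with prescribed frequency were found by Jeong and
Seok \cite{JS}, and multiple ones by Azzollini \cite{Az}. For $W\ge0$ all these
results require $q$ to be small.

Mugnai and Rinaldi \cite{MR} treat any given $q$ by assuming
$W(s)\le\frac12m^2s^2-ds^\tau$ on an interval $[0,\varepsilon_0]$, where $d$ and
$\varepsilon_0$ depend on $q$ if $q>1$. Bonanno \cite{Bo} obtains waves with
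large coupling or large electric charge for suitable $W$. These are sufficient
conditions. The nonexistence results in \cite{DM,MR,Sm} rest on sign conditions
that do not involve $q$.

A limiting coupling and a limiting charge appear in the physics literature
\cite{LSWW,GNPS,LG}, supported by approximations and numerical computations; see
\cite{GNS} for a criticism of the original estimate of the maximal charge. We
know of no earlier theorem that locates the critical coupling.

More is known for the nonrelativistic Schr\"odinger--Poisson equation with a
power nonlinearity. There the cubic potential is a borderline case
\cite{Ru,JL,CDSS}, because of Lions' inequality \cite{Li87}
\begin{equation}\label{lions}
\int|u|^3\le c_L\|\nabla u\|_2\,\CC(u^2)^{1/2},\qquad u\in H^1 .
\end{equation}
Here
\[
\CC(\rho,\rho')=\frac1{4\pi}\iint\frac{\rho(x)\rho'(y)}{|x-y|}\,dx\,dy,
\qquad \CC(\rho)=\CC(\rho,\rho),
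\]
and $c_L$ denotes the best constant. In \cite{CDSS} this constant decides whether
the Schr\"odinger--Poisson energy with a cubic term takes negative values.
Testing $-\Delta\phi=u^2$ with $|u|$ gives $c_L\le1$, and a Gaussian gives
$c_L>0.74$.

\subsection{Solitary waves beyond small coupling}

We measure the attractive part of $W$ by
\[
F(s)=\tfrac12m^2s^2-W(s),\qquad
K=\sup_{s>0}\frac{2F(s)_+}{ms^3}\in[0,\infty].
\]
Since $2F(s)/(ms^3)\le m/s$, we have $K=\infty$ exactly when
$\limsup_{s\to0^+}F(s)/s^3=\infty$. Every potential admitted in \cite{BF08}
satisfies the assumptions of the following theorem.

\begin{theorem}\label{intro}
Assume $(H_1)$--$(H_3)$, \eqref{mono} and $K>0$.
\begin{itemize}
\item[(i)] Solitary waves exist for every $q<K/6$ and for no $q\ge3K/\sqrt5$.
\item[(ii)] Solitary waves exist for every $q>0$ if and only if
\[
\limsup_{s\to0^+}F(s)/s^3=\infty .
\]
\item[(iii)] Suppose also that
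\begin{equation}\label{S}
W'(s)^2+6m^2W(s)\le4m^2sW'(s)\quad\text{for all }s.
\end{equation}
Then solitary waves exist if and only if $q<\frac12c_LK$.
\end{itemize}
\end{theorem}

Here are two examples within the class of \cite{BF08}. The potential
\[
W(s)=\frac{m^2s^2}{2(1+|s|^{p-2})},\qquad 2<p\le4,
\]
has solitary waves for all couplings if $p<3$, and none for large couplings if
$p\ge3$. The potential
\[
W(s)=\frac{m^2s^2}{2}-\frac{m^2|s|^3}{6(1+|s|)}
\]
satisfies \eqref{S}, as is easily seen from the equivalent form \eqref{S2}
below. It has solitary waves exactly when $q<c_Lm/6$.

\section{Existence and nonexistence of solitary waves}

We shall deduce Theorem \ref{intro} from a more precise result, which does not
need \eqref{mono}.

\subsection{Statement of the main theorem}

For $u\in H^1$ put
\begin{align*}
J(u)&=\int\Big(\tfrac12|\nabla u|^2+W(u)\Big),\\
\Lambda_q(u)&=\min_{\Phi\in D}\ \frac12\int\Big(|\nabla\Phi|^2+u^2(1-q\Phi)^2\Big).
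\end{align*}
The action at frequency $\omega$ and, for $u\ne0$, the energy at charge $\sigma$
are
\[
I_{\omega,q}(u)=J(u)-\omega^2\Lambda_q(u),\qquad
E_\sigma(u)=J(u)+\frac{\sigma^2}{4\Lambda_q(u)}.
\]
We identify the ground states of charge $\sigma$ with the minimizers of
$E_\sigma$ on $H^1\setminus\{0\}$; this is justified after Lemma \ref{dual}.
Finally, set
\[
\mu(q)=\inf_{u\ne0}\sqrt{J(u)/\Lambda_q(u)},\qquad
q_*=\sup\{q>0:\mu(q)<m\},
\]
with $\sup\emptyset=0$. For part of the theorem we need one more assumption:
\begin{itemize}
\item[$(H_4)$] $W(s)>0$ for $s>0$, and $W'(s)\ge0$ for all large $s$.
\end{itemize}
Each of \eqref{mono} and \eqref{S} implies $(H_4)$.

\begin{theorem}[Main theorem]\label{main}
Assume $(H_1)$--$(H_3)$.
\begin{itemize}
\item[(a)] If $q<q_*$, then $\mu(q)<m$, and for every $\ell\in(\mu(q),m)$ there
is a ground state $u>0$ whose ratio of energy to charge is $\ell$. It is a
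solitary wave with $0<\omega\le\ell$. If $q>q_*$, there is no ground state of any
charge.
\item[(b)] If $q\ge3q_*/\sqrt5$, there is no solitary wave.
\item[(c)] We have $q_*\le K$, and $q_*>0$ if and only if $K>0$. If $F\ge0$ near
$0$, then $q_*=\infty$ if and only if $K=\infty$. If $sW'(s)\le2W(s)$ for all
$s$, then $q_*\ge K/6$. In this last case, for each $q<K/6$ there is
$\omega_q<m$ such that every $\omega\in(\omega_q,m)$ is the frequency of a radial
solitary wave.
\end{itemize}
Assume in addition $(H_4)$ and $K>0$.
\begin{itemize}
\item[(d)] Every ground state has charge $\sigma\le C(q^{-2}+q^{-6})$, where $C$
depends only on $W$.
\item[(e)] If \eqref{S} holds, then $q_*=\frac12c_LK$, and solitary waves exist
if and only if $q<q_*$.
\item[(f)] If $F(s)_+=o(s^3)$ as $s\to0^+$, then $q_*<\infty$, and for $q=q_*$
there is a ground state with $\omega=m$. Moreover, for some $\varepsilon>0$,
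solitary waves exist for all $q\le q_*+\varepsilon$.
\end{itemize}
\end{theorem}

Theorem \ref{intro} follows from (a), (b), (c) and (e). Part (f) applies, for
example, to $W=\frac12m^2s^2-as^4+bs^6$ with $a>0$ and $a^2<2bm^2$. It shows that
the factor $3/\sqrt5<1.35$ in (b) cannot be replaced by $1$.

For general $W$ we do not determine which couplings between $q_*$ and
$3q_*/\sqrt5$ admit solitary waves. We make no claim about the radial symmetry
or the dynamical stability of the ground states.

\subsection{The variational framework}

The elimination of $\Phi$ is due to Benci and Fortunato \cite{BF02}, and the
functional $E_\sigma$ is the one used in \cite{BF10}. We collect the properties
we need.

The functional defining $\Lambda_q(u)$ is continuous, strictly convex and
coercive on $D$. Its minimizer $\Phi_u$ is the unique solution of \eqref{eq2}.
Truncation shows that $0\le q\Phi_u\le1$. We use the notation
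\[
\chi=q\Phi_u,\qquad v=1-\chi,\qquad B=\int|\nabla\Phi_u|^2,\qquad N=\int v^2u^2 .
\]
Equation \eqref{eq2}, tested with $\Phi_u$, gives
\begin{equation}\label{BN}
-\Delta\chi=q^2vu^2,\qquad B=\int\chi vu^2,\qquad 2\Lambda_q(u)=B+N=\int vu^2 .
\end{equation}
If $u\neq0$, then $B>0$ and $0<2\Lambda_q(u)\le\|u\|_2^2$.

We may also write
$2\Lambda_q(u)=\min_{\xi\in D}\int\big(q^{-2}|\nabla\xi|^2+u^2(1-\xi)^2\big)$.
Hence, for $u\ne0$, $q<q'$ and $\lambda>0$,
\begin{equation}\label{scal}
(q/q')^2\Lambda_q(u)\le\Lambda_{q'}(u)<\Lambda_q(u),\qquad
\Lambda_q\big(u(\cdot/\lambda)\big)=\lambda^3\Lambda_{\lambda q}(u).
\end{equation}
Thus $\Lambda_q(u)$ is continuous and decreasing in $q$, and
\begin{equation}\label{char}
q<q_*\iff\mu(q)<m\iff I_{m,q}(u)<0\ \text{ for some }u\in H^1 .
\end{equation}
We also note that
\begin{equation}\label{amgm}
\min_{\sigma>0}E_\sigma(u)/\sigma=\sqrt{J(u)/\Lambda_q(u)} .
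\end{equation}

\begin{lemma}\label{C1}
If $u_n\rightharpoonup u$ in $H^1$, then $\Phi_{u_n}\to\Phi_u$ in $L^2_{loc}$.
The functionals $\Lambda_q(u)$ and $\Lambda_q(u_+)$ are $C^1$ on $H^1$, with
derivatives $(1-q\Phi_u)^2u$ and $(1-q\Phi_{u_+})^2u_+$.
\end{lemma}

\begin{proof}
The sequence $\Phi_{u_n}$ is bounded in $D$ and in $L^\infty$. Each weak limit
solves \eqref{eq2}, so it equals $\Phi_u$, and the first claim follows from
Rellich's theorem. By minimality, $\Lambda_q(u+h)-\Lambda_q(u)$ lies between the
values of
\[
\frac12\int\big((u+h)^2-u^2\big)(1-q\Phi)^2
\]
at $\Phi=\Phi_{u+h}$ and at $\Phi=\Phi_u$. By the first claim and dominated
convergence, both are $\int(1-q\Phi_u)^2uh+o(\|h\|_{H^1})$, and the derivative is
continuous. The proof for $\Lambda_q(u_+)$ is the same.
\end{proof}

The critical points of $I_{\omega,q}$ therefore solve
\eqref{eq1}--\eqref{eq2}. So do those of $E_\sigma$, with
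$\omega=\sigma/(2\Lambda_q(u))$.

\begin{lemma}\label{dual}
For $u\in H^1$ and $p\in L^2$,
\begin{equation}\label{dualineq}
\Big(\int up\Big)^2\le2\Lambda_q(u)\big(\|p\|_2^2+q^2\CC(up)\big).
\end{equation}
For $p=vu$ we have $\int up=B+N$, $\|p\|_2^2=N$ and $q^2\CC(up)=B$, so equality
holds.
\end{lemma}

\begin{proof}
Since $up\in L^{6/5}$,
\[
\int up=\int vup+q\int up\,\Phi_u\le N^{1/2}\|p\|_2+B^{1/2}q\,\CC(up)^{1/2}.
\]
Apply the Cauchy--Schwarz inequality in $\R^2$, and repeat with $-p$. The last
statement follows from \eqref{BN}.
\end{proof}

Put $G(u,p)=J(u)+\frac12\|p\|_2^2+\frac12q^2\CC(up)$. Lemma \ref{dual} says that
\begin{equation}\label{G}
E_\sigma(u)=\min\Big\{G(u,p):\int up=\sigma\Big\},
\end{equation}
with the minimum attained at $p=\sigma vu/(2\Lambda_q(u))$.

Now take any field of finite energy and charge $\sigma$, with $\psi\in L^2$, that
obeys the Gauss law. Put $u=|\psi|$ and $p=\rho/u$, with $p=0$ where $u=0$. Then
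$|\nabla u|\le|\mathbf D_x\psi|$, $|p|\le|D_t\psi|$ and
$q^2\CC(\rho)\le\|\mathbf E\|_2^2$. Hence $\mathcal E\ge E_\sigma(u)$, with
equality for the electrostatic field built from $u$ and $\Phi_u$. So the
minimizers of $E_\sigma$ do minimize the full energy \eqref{energy}.

\subsection{Preliminary lemmas}

We shall use Lions' lemma \cite{Li84}: a bounded sequence in $H^1$ that does not
tend to $0$ in $L^4$ has, after translations, a subsequence with a nonzero weak
limit.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $\|u\|_{H^1}^2\le C\big(J(u)+J(u)^3\big)$.
\item[(ii)] If $0\le\ell<m$, then
$I_{\ell,q}(u)\ge c_\ell\|u\|_{H^1}^2-C_\ell\|u\|_4^4$ with $c_\ell>0$.
\item[(iii)] If $u_n\to u$ weakly in $H^1$ and a.e., and $r_n=u_n-u$, then
\[
J(u_n)=J(u)+J(r_n)+o(1),\qquad
\Lambda_q(u_n)\le\Lambda_q(u)+\Lambda_q(r_n)+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By $(H_1)$ and $(H_2)$ we have $s^2\le C(W(s)+s^6)$. Likewise
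$W(s)\ge\frac12\ell_1^2s^2-Cs^4$ for any fixed $\ell_1\in(\ell,m)$. Together with
Sobolev's inequality and $2\Lambda_q(u)\le\|u\|_2^2$, these give (i) and (ii).

The splitting of $J$ is the Brezis--Lieb lemma \cite{BL}, which applies by
$(H_3)$. For $\Lambda_q(u_n)$ use the trial function
$\max\{\Phi_u,\Phi_{r_n}\}$. It gives
\[
\Lambda_q(u_n)\le\Lambda_q(u)+\Lambda_q(r_n)+\int|ur_n| .
\]
The last term tends to $0$, since $r_n$ is bounded in $L^2$ and tends to $0$ in
$L^2_{loc}$.
\end{proof}

\begin{lemma}\label{bounds}
For $u\in H^1$ and $0<\theta\le1$,
\begin{align}
2I_{m,q}(u)&\ge(1-\theta^2)\|\nabla u\|_2^2
+\int\Big(2W(u)-u^2(m-\theta q|u|)_+^2\Big),\label{low}\\
2I_{m,q}(u)&\le\|\nabla u\|_2^2-2\int F(u)+m^2q^2\CC(u^2).\label{up}
\end{align}
Moreover $\inf E_\sigma\le m\sigma$ for every $\sigma>0$.
\end{lemma}

\begin{proof}
The trial function $\Phi=\min\{\theta|u|/m,1/q\}$ gives \eqref{low}. Taking $p=u$
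in \eqref{dualineq} gives $2\Lambda_q(u)\ge\|u\|_2^2-q^2\CC(u^2)$, and hence
\eqref{up}.

Let $u_\lambda=\lambda^{-3/2}U(\cdot/\lambda)$, where $U\in C_0^\infty$ and
$\|U\|_2^2=\sigma/m$. As $\lambda\to\infty$ we have $J(u_\lambda)\to m\sigma/2$
and $\CC(u_\lambda^2)\to0$. Thus $2\Lambda_q(u_\lambda)\to\sigma/m$ and
$E_\sigma(u_\lambda)\to m\sigma$.
\end{proof}

The first two identities in the next lemma are the usual Nehari and Pohozaev
identities; compare \cite{DM}.

\begin{lemma}\label{ident}
Every solitary wave satisfies $u>0$, $\omega^2\le m^2$, and
\begin{align}
\|\nabla u\|_2^2+\int uW'(u)&=\omega^2N,\label{neh}\\
\|\nabla u\|_2^2+6\int W(u)&=\omega^2(B+3N),\label{poh}\\
\int\chi|\nabla u|^2+\frac{q^2}2\int vu^4
&=\int\chi\big(\omega^2v^2u^2-uW'(u)\big).\label{third}
\end{align}
\end{lemma}

\begin{proof}
Write \eqref{eq1} as $-\Delta u+Vu=0$, where $V=W'(u)/u-\omega^2v^2$ and the
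quotient equals $m^2$ at $u=0$. Then $|V|\le C(1+u^4)\in L^{3/2}_{loc}$. By the
Brezis--Kato theorem \cite{BK} and elliptic regularity, $u$ and $\Phi$ belong to
$W^{2,r}_{loc}$ for all $r<\infty$. The strong maximum principle gives $u>0$.

Testing with $\eta^2/u$ shows that $\int(|\nabla\eta|^2+V\eta^2)\ge0$ for all
$\eta\in C_0^\infty$. As $|y|\to\infty$, $V(\cdot+y)\to m^2-\omega^2$ in
$L^1_{loc}$. Indeed $u,\chi\in L^6$, and
$|W'(s)/s-m^2|\le\varepsilon+C_\varepsilon s^4$ for every $\varepsilon>0$. Hence
$\int(|\nabla\eta|^2+(m^2-\omega^2)\eta^2)\ge0$ for all $\eta$, which forces
$\omega^2\le m^2$.

Testing \eqref{eq1} with $u$ gives \eqref{neh}. The tensor
\[
\nabla u\otimes\nabla u-\omega^2\nabla\Phi\otimes\nabla\Phi
-\tfrac12\Big(|\nabla u|^2+2W(u)-\omega^2|\nabla\Phi|^2-\omega^2v^2u^2\Big)\mathrm{Id}
\]
is integrable, and it is divergence free by \eqref{eq1}--\eqref{eq2}. Test its
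divergence with $x\eta(x/R)$, where $\eta\in C_0^\infty$ equals $1$ near $0$, and
let $R\to\infty$. The integral of the trace vanishes, which is \eqref{poh}.

Finally $\Delta\chi\in L^2$, so $\nabla\chi\in H^1\subset L^4$ and
$\chi u\in H^1$. By \eqref{BN},
$\int u\nabla u\cdot\nabla\chi=\frac12q^2\int vu^4$. Testing \eqref{eq1} with
$\chi u$ now gives \eqref{third}.
\end{proof}

The next lemma is the key to the exact threshold.

\begin{lemma}\label{negative}
If \eqref{S} holds, every solitary wave satisfies
\[
I_{m,q}(u)\le-\frac{q^2}3\int vu^4<0 .
\]
\end{lemma}

\begin{proof}
Subtracting \eqref{poh} from four times \eqref{neh}, we obtain
\[
3\|\nabla u\|_2^2=\omega^2(N-B)+\int\big(6W(u)-4uW'(u)\big).
\]
Let $P$ be the common value of the two sides of \eqref{third}. By \eqref{BN},
\begin{align*}
6I_{m,q}(u)+4P={}&\int\big(12W(u)-4(1+\chi)uW'(u)\big)\\
&+\int vu^2\big(\omega^2(v-\chi+4\chi v)-3m^2\big).
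\end{align*}
By \eqref{S}, the first integrand is at most
\[
4vuW'(u)-2m^{-2}W'(u)^2\le2m^2v^2u^2 .
\]
Therefore
\[
6I_{m,q}(u)+4P\le\int vu^2\big[m^2(2v-3)+\omega^2(v-\chi+4\chi v)\big].
\]
The bracket is affine in $\omega^2\in[0,m^2]$. It is negative at $\omega^2=0$ and
equals $-4m^2\chi^2$ at $\omega^2=m^2$. So the right side is nonpositive. It
remains to note that $P\ge\frac12q^2\int vu^4$, and that $vu^2\not\equiv0$ by
\eqref{BN}.
\end{proof}

\begin{lemma}\label{radial}
Let $0<\omega<m$, and suppose that $I_{\omega,q}$ is negative at some radial
function. Then there is a radial solitary wave with frequency $\omega$.
\end{lemma}

\begin{proof}
Choose $\omega_1\in(\omega,m)$ and $\delta>0$ such that
$2W(s)\ge\omega_1^2s^2$ for $|s|\le\delta$. For radial $u\in H^1$, let $R\ge0$ be
the least number such that $|u|\le\delta$ for $|x|>R$. If $R>0$, then
$|u(R)|=\delta$, and so
\[
4\pi\delta^2R^2\le2\int_{|x|>R}|u||\nabla u|\le CJ(u).
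\]
The trial function $\Phi=q^{-1}\min\{1,R/|x|\}$ gives
\[
\Lambda_q(u)\le\frac{2\pi R}{q^2}+\frac12\int_{|x|>R}u^2
\le CJ(u)^{1/2}+\frac{J(u)}{\omega_1^2}.
\]
By Lemma \ref{basic}(i), $I_{\omega,q}$ is thus bounded below and coercive on
radial functions.

Let $u_n$ be a radial minimizing sequence that converges weakly and a.e.\ to $u$.
By Strauss' compactness theorem \cite{St}, $u_n\to u$ in $L^4$. Lemma
\ref{basic}(ii),(iii) gives $I_{\omega,q}(u)\le\lim I_{\omega,q}(u_n)<0$. Hence
$|u|$ is a nonzero radial minimizer. Since $I_{\omega,q}$ is invariant under
rotations, $|u|$ is a critical point in $H^1$.
\end{proof}

\subsection{Proof of the main theorem}

\paragraph{Proof of (a).}
We minimize the charge at a prescribed ratio of energy to charge. A similar
choice of the least mass is used in \cite{BS} to obtain strict subadditivity.

Let $q<q_*$. Then $\mu(q)<m$ by \eqref{char}. Fix $\ell\in(\mu(q),m)$ and put
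\[
\sigma=\inf\{\tau>0:E_\tau(u)\le\ell\tau\text{ for some }u\ne0\}.
\]
The set is nonempty by \eqref{amgm}. Take $\tau_n\to\sigma$ and $u_n$ with
$E_{\tau_n}(u_n)\le\ell\tau_n$. By Lemma \ref{basic}(i), $u_n$ is bounded in
$H^1$. By \eqref{amgm}, $I_{\ell,q}(u_n)\le0$. So Lemma \ref{basic}(ii) and
Sobolev's inequality give $\|u_n\|_4\ge c>0$. It follows that $J(u_n)$ stays away
from zero, and thus $\sigma>0$.

After translating and passing to a subsequence, $u_n\to u\ne0$ weakly and a.e.
Put $r_n=u_n-u$ and $\alpha=\Lambda_q(u)>0$. We may assume that
$\Lambda_q(r_n)\to\beta\ge0$ and $J(r_n)\to j\ge0$. Lemma \ref{basic}(iii) gives
\begin{equation}\label{split}
J(u)+j+\frac{\sigma^2}{4(\alpha+\beta)}\le\ell\sigma .
\end{equation}
Suppose that $\beta>0$. Both $\sigma_1=\sigma\alpha/(\alpha+\beta)$ and
$\sigma_2=\sigma\beta/(\alpha+\beta)$ lie in $(0,\sigma)$. By the definition of
$\sigma$, applied to $u$ and to $r_n$,
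\[
J(u)+\frac{\sigma_1^2}{4\alpha}>\ell\sigma_1,\qquad
j+\frac{\sigma_2^2}{4\beta}\ge\ell\sigma_2 .
\]
The sum of these inequalities contradicts \eqref{split}. Thus $\beta=0$ and
$E_\sigma(u)\le\ell\sigma$.

For every $w\ne0$ we have $E_\tau(w)>\ell\tau$ when $0<\tau<\sigma$, and so
$E_\sigma(w)\ge\ell\sigma$. Hence $|u|$ is a ground state with energy
$\ell\sigma$. It is positive by Lemma \ref{ident}. The function
$\tau\mapsto E_\tau(u)-\ell\tau$ is positive on $(0,\sigma)$ and vanishes at
$\sigma$. Its derivative there is $\omega-\ell$, so $0<\omega\le\ell$.

Now let $q>q_*$ and choose $q'\in(q_*,q)$. By \eqref{char} and \eqref{scal},
$J(u)\ge m^2\Lambda_{q'}(u)>m^2\Lambda_q(u)$ for all $u\neq0$. Then
$E_\sigma(u)>m\sigma$ by \eqref{amgm}. By Lemma \ref{bounds}, the infimum of
$E_\sigma$ is not attained. \qed

\paragraph{Proof of (b).}
Let $u$ be a solitary wave at coupling $q$, with the corresponding $v$, $B$ and
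$N$. Apply \eqref{dualineq} with $p=vu$, but at the larger coupling
$q'=\sqrt{5/3}\,q$. This gives
\[
(N+B)^2\le2\Lambda_{q'}(u)\big(N+\tfrac53B\big).
\]
Since $B>0$,
\[
\big(N+\tfrac13B\big)\big(N+\tfrac53B\big)=(N+B)^2-\tfrac49B^2<(N+B)^2 .
\]
Hence $N+\frac13B<2\Lambda_{q'}(u)$. By \eqref{poh} and $\omega^2\le m^2$,
\[
\frac16\|\nabla u\|_2^2+\int W(u)<m^2\Lambda_{q'}(u).
\]
Put $U=u(\cdot/\sqrt3)$ and multiply by $3\sqrt3$. By \eqref{scal} we get
$J(U)<m^2\Lambda_{q'/\sqrt3}(U)$. Now \eqref{char} gives
$\sqrt5\,q/3=q'/\sqrt3<q_*$. \qed

\paragraph{Proof of (c).}
If $q\ge K$, then for $s\ge0$, using $W\ge0$,
\[
2W(s)\ge ms^2(m-qs)_+\ge s^2(m-qs)_+^2 .
\]
So $I_{m,q}\ge0$ by \eqref{low} with $\theta=1$. This proves $q_*\le K$.

If $K>0$, choose $s>0$ with $F(s)>0$ and let $u=s\min\{1,(R+1-|x|)_+\}$. For
large $R$ we have $\|\nabla u\|_2^2<2\int F(u)$. Then \eqref{up} gives $q_*>0$.

For the quantitative bounds, suppose that $F(s)>0$ and that a radial $U\in H^1$
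satisfies
\begin{equation}\label{profile}
\int F(sU)\ge bF(s),\qquad b>0 .
\end{equation}
Put $a=\|\nabla U\|_2^2$, $d=\CC(U^2)$ and $u=sU(\cdot/R)$. By \eqref{up},
\[
2I_{m,q}(u)\le s^2R^3\Big(\frac a{R^2}-\frac{2bF(s)}{s^2}+m^2q^2s^2dR^2\Big).
\]
The right side is negative for a suitable $R$ whenever
\begin{equation}\label{range}
q<\frac b{2\sqrt{ad}}\cdot\frac{2F(s)}{ms^3}.
\end{equation}
If $F\ge0$ near $0$, then \eqref{profile} holds for all small $s$ with
$U=\min\{1,(2-|x|)_+\}$ and $b=4\pi/3$. Thus $K=\infty$ implies $q_*=\infty$.

If $sW'\le2W$, then $F(s)/s^2$ is nonnegative and nondecreasing for $s>0$. Take
$U=e^{(1-|x|^2)/2}$, so that $U\ge1$ in the unit ball. Then \eqref{profile} holds
for every $s>0$ with
\[
b=\int_{|x|<1}U^2\ge4\pi e\Big(\frac13-\frac15+\frac1{14}-\frac1{54}\Big)>6.3 .
\]
Moreover
\[
a=\tfrac32e\pi^{3/2}<22.8,\qquad d=\tfrac{\sqrt2}4e^2\pi^{3/2}<14.6 ,
\]
so $b/(2\sqrt{ad})>1/6$. By \eqref{range}, for each $q<K/6$ there is a radial $u$
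with $I_{m,q}(u)<0$. Hence $q_*\ge K/6$. Since $I_{\omega,q}(u)<0$ for all
$\omega$ close to $m$, Lemma \ref{radial} provides the radial waves. \qed

\paragraph{Proof of (d).}
We adapt the method of cutting by planes and averaging, which is due to Frank,
Killip and Nam \cite{FKN}; see also \cite{FNV}. By $(H_2)$ and $(H_4)$,
\begin{equation}\label{quasi}
W(t)\le CW(s)\quad(0\le t\le s),\qquad W(s)\ge c\min\{s^2,1\}.
\end{equation}
Let $u$ be a ground state of charge $\sigma$. Let $p$ be the minimizer in
\eqref{G}, and put $\rho=up\ge0$.

Fix smooth functions $g_1,g_2:\R\to[0,1]$ with $g_1^2+g_2^2=1$, such that $g_2=0$
on $(-\infty,0]$ and $g_2=1$ on $[1,\infty)$. For a unit vector $\nu$ and
$t\in\R$, let $\zeta_i(x)=g_i(x\cdot\nu-t)$. For $L>1$ the pair
\[
\big(\zeta_1u+(\zeta_2u)(\cdot-L\nu),\ \zeta_1p+(\zeta_2p)(\cdot-L\nu)\big)
\]
consists of two pieces with disjoint supports, and it has charge $\sigma$. By
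\eqref{G}, the value of $G$ at this pair is at least $G(u,p)$. Letting
$L\to\infty$, we obtain
\[
G(u,p)\le G(\zeta_1u,\zeta_1p)+G(\zeta_2u,\zeta_2p).
\]
We have $\sum_i|\nabla(\zeta_iu)|^2=|\nabla u|^2+u^2\sum_i|\nabla\zeta_i|^2$.
With \eqref{quasi}, the last inequality therefore yields
\begin{equation}\label{cut}
q^2\CC(\zeta_1^2\rho,\zeta_2^2\rho)\le C\int_{t<x\cdot\nu<t+1}\big(u^2+W(u)\big).
\end{equation}
For real $\xi$ and $\eta$,
\[
\int_\R g_1^2(\xi-t)g_2^2(\eta-t)\,dt\ge(\eta-\xi)_+ ,
\]
because the integrand is nonnegative and at least
$g_2^2(\eta-t)-g_2^2(\xi-t)$. Also, the mean of $(z\cdot\nu)_+$ over the unit
sphere is $|z|/4$. Integrating \eqref{cut} in $t$ and averaging in $\nu$ gives
\[
\frac{q^2\sigma^2}{16\pi}\le C\int\big(u^2+W(u)\big).
\]
By \eqref{quasi} and the inequalities of H\"older and Sobolev,
\[
\int u^2\le CJ(u)+\big|\{|u|>1\}\big|^{2/3}\|u\|_6^2\le C\big(J(u)+J(u)^{5/3}\big).
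\]
Lemma \ref{bounds} gives $J(u)\le m\sigma$. Hence
$q^2\sigma^2\le C(\sigma+\sigma^{5/3})$, and (d) follows. \qed

\paragraph{Ground states near the critical coupling.}
The proofs of (e) and (f) use the same sequence. Assume $(H_4)$ and
$0<q_*<\infty$. Let $q_n\uparrow q_*$, with $q_*/2\le q_n<q_*$, and let $u_n$ be a
ground state given by (a) at coupling $q_n$. By \eqref{amgm},
$I_{m,q_n}(u_n)<0$. By (d) and Lemma \ref{basic}(i), $u_n$ is bounded in $H^1$.
For $q\ge q_*$ and $0\le\omega\le m$, \eqref{char} and \eqref{scal} give
\begin{equation}\label{near}
0\le I_{\omega,q}(u_n)\le I_{m,q_n}(u_n)+C\Big(m^2-\omega^2\frac{q_n^2}{q^2}\Big).
\end{equation}
In particular,
\begin{equation}\label{zero}
I_{m,q_n}(u_n)\to0,\qquad I_{m,q_*}(u_n)\to0 .
\end{equation}

\paragraph{Proof of (e).}
By (a), Lemma \ref{negative} and \eqref{char}, solitary waves exist if and only
if $q<q_*$. It remains to compute $q_*$.

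In terms of $F$, condition \eqref{S} reads
\begin{equation}\label{S2}
F'(s)^2\le2m^2\big(3F(s)-sF'(s)\big).
\end{equation}
So $F(s)/s^3$ is nonincreasing for $s>0$, and $2F(s)/s^3\uparrow mK$ as
$s\downarrow0$. Let $0\ne U\in C_0^\infty$ and $U_t(x)=t^2U(tx)$. By \eqref{up}
and monotone convergence,
\[
\limsup_{t\to0^+}\,2t^{-3}I_{m,q}(U_t)\le
\|\nabla U\|_2^2-mK\int|U|^3+m^2q^2\CC(U^2).
\]
If $2q\|\nabla U\|_2\,\CC(U^2)^{1/2}<K\int|U|^3$, the right side becomes negative
when $U$ is replaced by a suitable multiple of itself. By density,
$q_*\ge\frac12c_LK$. This settles the case $K=\infty$.

Let $K<\infty$. Then $0<q_*<\infty$, and we may use the sequence $u_n$. Write
$\chi_n$, $v_n$ for the associated functions, and put $\rho_n=v_nu_n^2$. Lemma
\ref{negative} and \eqref{zero} give
\[
\|\rho_n\|_2^2\le\int v_nu_n^4\to0 ,
\]
while $\|\rho_n\|_1$ is bounded. By \eqref{BN}, $\chi_n$ is the Newtonian
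potential of $q_n^2\rho_n$. Hence, for every $R>0$,
\[
\|\chi_n\|_\infty\le C\big(R^{1/2}\|\rho_n\|_2+R^{-1}\|\rho_n\|_1\big).
\]
Thus $\varepsilon_n:=\|\chi_n\|_\infty\to0$. Next,
\[
\|u_n\|_2^2-2\Lambda_{q_n}(u_n)=\int\chi_nu_n^2=q_n^2\CC(\rho_n,u_n^2)
\ge(1-\varepsilon_n)q_n^2\CC(u_n^2).
\]
Using $2F(s)\le mK|s|^3$ and \eqref{lions}, we find
\begin{align*}
0>2I_{m,q_n}(u_n)
&\ge\|\nabla u_n\|_2^2-mK\int u_n^3+(1-\varepsilon_n)m^2q_n^2\CC(u_n^2)\\
&\ge m\big(2q_n\sqrt{1-\varepsilon_n}-c_LK\big)\|\nabla u_n\|_2\,\CC(u_n^2)^{1/2}.
\end{align*}
So $2q_n\sqrt{1-\varepsilon_n}<c_LK$, and in the limit $q_*\le\frac12c_LK$. \qed

\paragraph{Proof of (f).}
Here $0<K<\infty$, so $0<q_*<\infty$. Since $F(s)_+=o(s^3)$, the function
$2W(s)-s^2(m-q_*|s|/4)_+^2$ is nonnegative near $0$. It is at least $-m^2s^2$
everywhere. Hence \eqref{low} with $\theta=\frac12$ gives, for $q\ge q_*/2$ and
$0\le\omega\le m$,
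\begin{equation}\label{bar1}
I_{\omega,q}(u)\ge\frac38\|\nabla u\|_2^2-C\int\min\{u^4,u^6\}.
\end{equation}
By Sobolev's inequality there is $r>0$, independent of such $q$ and $\omega$,
with
\begin{equation}\label{bar2}
I_{\omega,q}(u)\ge\tfrac14\|\nabla u\|_2^2\quad\text{whenever }\|\nabla u\|_2\le r .
\end{equation}

\emph{First step: the coupling $q_*$.}
Since $I_{m,q_n}(u_n)<0$, \eqref{bar2} gives $\|\nabla u_n\|_2>r$. Then
\eqref{bar1} gives $\|u_n\|_4\ge c>0$. After translating and passing to a
subsequence, $u_n\to u\ne0$ weakly and a.e. Since $I_{m,q_*}\ge0$, Lemma
\ref{basic}(iii) and \eqref{zero} imply $I_{m,q_*}(u)=0$. For
$\sigma=2m\Lambda_{q_*}(u)$ we get $E_\sigma(u)=m\sigma$. On the other hand,
$E_\sigma\ge m\sigma$ by \eqref{char} and \eqref{amgm}. So $u$ is a ground state
with $\omega=m$.

\emph{Second step: couplings slightly above $q_*$.}
We use Jeanjean's theorem \cite[Theorem 1.1]{Je}, in the following form. Let
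$\mathcal A$ and $\mathcal B\ge0$ be $C^1$ functionals on a Banach space, with
$\mathcal A(w)\to\infty$ as $\|w\|\to\infty$. Fix two points, and let $c_\lambda$
be the minimax level of $\mathcal A-\lambda\mathcal B$ over the paths joining
them. Suppose that, for all $\lambda$ in an interval of positive numbers,
$c_\lambda$ exceeds the values of $\mathcal A-\lambda\mathcal B$ at both points.
Then, for almost every such $\lambda$, there is a bounded Palais--Smale sequence
at level $c_\lambda$.

By \eqref{near}, we can fix $n$ large and $\varepsilon\in(0,m)$ small so that
\[
I_{\omega,q}(u_n)<r^2/4\quad\text{for }q\in[q_*,q_*+\varepsilon],\
\omega\in[m-\varepsilon,m].
\]
Fix such a $q$. Let $\widetilde W(s)=W(s)$ for $s\ge0$ and
$\widetilde W(s)=\frac12m^2s^2$ for $s<0$. Put
\[
\widetilde I_\omega(w)=\int\Big(\tfrac12|\nabla w|^2+\widetilde W(w)\Big)
-\omega^2\Lambda_q(w_+).
\]
The first term is coercive, as in Lemma \ref{basic}(i), and
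$\widetilde I_\omega$ satisfies \eqref{bar2}. Every path from $0$ to $u_n$ meets
the set $\{\|\nabla w\|_2=r\}$. So the theorem applies with $\lambda=\omega^2$.
For some $\omega\in(m-\varepsilon,m)$ it gives a bounded Palais--Smale sequence
$w_k$ at a level not less than $r^2/4$.

Fix $\omega_1\in(\omega,m)$. By $(H_2)$ and $(H_4)$,
$s\widetilde W'(s)\ge\omega_1^2s^2-Cs^4$. Hence
\[
o(1)=\widetilde I_\omega'(w_k)[w_k]\ge c\|w_k\|_{H^1}^2-C\|w_k\|_4^4 .
\]
As the level is positive, $w_k$ does not tend to $0$ in $L^4$. After translating
and passing to a subsequence, $w_k\rightharpoonup w\ne0$. By $(H_3)$, Rellich's
theorem and Lemma \ref{C1}, $\widetilde I_\omega'(w)=0$. Testing with the
negative part of $w$ shows that $w\ge0$. Thus $(w,\Phi_w)$ is a solitary wave at
coupling $q$. Together with (a), this proves (f). \qed

\end{document}
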